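\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainlemma}{Lemma}
\renewcommand{\themainlemma}{\Alph{mainlemma}}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Def}[Lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\htop}{h_{top}}
\newcommand{\orb}{\operatorname{orb}}

\begin{document}

\title[Every statistical behavior has full entropy]{A short proof that every
statistical behavior of orbits has full entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Hou, Lin and Tian sort the orbits of a dynamical system into 56 cases by
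comparing their statistical $\omega$-limit sets. For transitive topologically
expanding and topologically Anosov systems, they prove that 35 cases have full
topological entropy in every nonempty open set. We give a short elementary proof,
which covers all 56 cases. It uses one horseshoe and one sequence of independent
random letters, in which each strict inclusion between nonempty limit sets is
produced by one extra letter. In particular, the six cases whose existence was left
open do occur. We also give a direct proof of their theorem that nonrecurrent points
have full entropy under shadowing or almost specification.
\end{abstract}

\keywords{Statistical $\omega$-limit set; Topological entropy; Shadowing property;
Toeplitz sequence}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,f)$ be a \emph{dynamical system}, that is, a continuous self-map of a compact
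metric space $(X,d)$. The $\omega$-limit set $\omega_f(x)$ records where the orbit
$\orb(x,f)=\{f^n(x):n\ge0\}$ accumulates, but not how often it goes there. Taking
frequencies into account gives a finer classification of orbits. One then wants to
know which classes occur, and how large they are.

For a set $S$ of nonnegative integers, the lower and upper limits of
$|S\cap[0,n)|/n$ are its \emph{lower and upper densities} $\underline d(S)$ and
$\overline d(S)$. The lower and upper limits of $|S\cap I|/|I|$, over intervals $I$
of nonnegative integers with $|I|\to\infty$, are its \emph{Banach densities}
$\underline B(S)$ and $\overline B(S)$. Put $N(x,V)=\{n\ge0:f^n(x)\in V\}$.

\begin{Def}[\cite{DHLT}]
For $\xi\in\{\underline B,\underline d,\overline d,\overline B\}$, let
$\omega_\xi(x)$ be the set of points $y$ such that $\xi(N(x,V))>0$ for every
neighborhood $V$ of $y$. These sets fit into a chain of six inclusions:
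\begin{equation}\label{chain}
\emptyset\subseteq\omega_{\underline B}(x)\subseteq\omega_{\underline d}(x)
\subseteq\omega_{\overline d}(x)\subseteq\omega_{\overline B}(x)
\subseteq\omega_f(x)\subseteq\overline{\orb(x,f)}.
\end{equation}
For $\alpha=\alpha_1\cdots\alpha_6\in\{0,1\}^6$, let $\mathscr C(\alpha)$ be the set
of $x$ for which the $j$th inclusion is strict exactly when $\alpha_j=0$.
\end{Def}

By compactness $\omega_{\overline d}(x)$ is never empty. This leaves the set
$\mathfrak A$ of the 56 \emph{cases} $\alpha$ that do not begin with $111$.

\subsection{The entropy of the 56 cases}
A system with infinitely many points is \emph{topologically expanding} if it is
positively expansive and has the shadowing property. It is \emph{topologically
Anosov} if it is an expansive homeomorphism with the two-sided shadowing property.
We write $\htop(f,Z)$ for the Bowen entropy of a set $Z\subseteq X$.

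Huang, Tian and Wang \cite{HTW} obtained full entropy for the six cases
$1\alpha_2\alpha_3\alpha_411$ under specification-type hypotheses. Dong and Tian
\cite{DT} treated three cases with $\alpha_1=0$. Jiang and Tian \cite{JT} found the
six cases $1\alpha_2\alpha_3\alpha_401$ in full shifts. The central theorem of Dong,
Hou, Lin and Tian \cite{DHLT} is the statement below for 35 cases: $011111$, the six
cases $1\alpha_2\alpha_3\alpha_411$, and the 28 cases with $\alpha_6=0$. We prove it
under the same hypotheses for all cases.

\begin{maintheorem}\label{A}
Let $(X,f)$ be topologically transitive, and either topologically expanding or
topologically Anosov. Then for every $\alpha\in\mathfrak A$ and every nonempty open
set $U\subseteq X$,
$$\htop(f,\mathscr C(\alpha)\cap U)=\htop(f)>0.$$
\end{maintheorem}

It is shown in \cite{DHLT} that 50 cases occur, and it is asked whether all of them
do. By Theorem \ref{A} they do, already in the full shift on two symbols. The six
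that were missing are $011011$, $010111$, $010011$, $001011$, $000111$ and $000011$.

The next result is deduced in \cite{DHLT} from the central theorem. We prove it
directly.

\begin{maintheorem}[\cite{DHLT}]\label{B}
If $(X,f)$ has the shadowing property or the almost specification property, then
$NRec(f)=\{x:x\notin\omega_f(x)\}$ has entropy $\htop(f)$.
\end{maintheorem}

\subsection{The method and its sources}
The proof in \cite{DHLT}, which is the only earlier one we know, expresses the limit
sets through supports of invariant measures. It computes the entropy of the points
with a prescribed $\omega$-limit set and prescribed limit measures, and then builds
suitable subsystems and measures for four groups of cases. It relies on s-limit
shadowing, uniform separation, entropy density, and a theorem on minimal subsystems
of large entropy.

Our proof of Theorem \ref{A} uses none of these, and no ergodic theory. We code a
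horseshoe by letters and give each letter a \emph{rank} between 1 and 6. The higher
its rank, the sparser the set of positions where a letter is allowed. At each
position we choose an allowed letter at random. Almost surely, the $j$th limit set in
\eqref{chain} then sees exactly the letters of rank at most $j$. So we obtain the
case $\alpha$ by using the ranks $j$ with $\alpha_j=0$. The same random choice gives
the entropy bound. (We do not recover the entropy formula of \cite{DHLT} just
mentioned, which has its own interest.)

Several ingredients are borrowed. Lemma \ref{mass} is a form of the entropy
distribution principle; see \cite{TV}. Lemma \ref{periodic} is the usual count of
periodic orbits, going back to Bowen \cite{Bo71}. Lemma \ref{horseshoe} is a version
of the horseshoe lemma in \cite[Section 7]{DHLT}, and we keep its idea of marking
blocks by a periodic orbit run twice; see also \cite{HLT}. The periodic skeleton in
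Section \ref{s-random} is a Toeplitz construction in the manner of Williams
\cite{Wi}. The use of finite sums to produce recurrence comes from Furstenberg
\cite{Fu}, and a related device appears in \cite{JT}. The two constructions in
Section \ref{s-B} adapt ideas from \cite{DOT} and from \cite{PS,DHLT}. All of these
ingredients are proved below in the form needed.

\subsection{Applications}
If $\alpha_5\alpha_6=01$, then every $x\in\mathscr C(\alpha)$ lies in
$\omega_f(x)\setminus\omega_{\overline B}(x)$, because $\omega_{\overline B}(x)$ is
closed and forward invariant. So in the systems of Theorem \ref{A}, the points that
are recurrent but not Banach recurrent have full entropy. The entropy of this set was
left open in \cite{JT}.

The corollaries in \cite{DHLT} on $\beta$-shifts, surface diffeomorphisms and
Ma\~n\'e diffeomorphisms come from applying the central theorem to subsystems of
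nearly full entropy. With Theorem \ref{A} in its place, they hold for all 56 cases.

\medskip
\textbf{Organization of this paper.} Section \ref{s-prelim} fixes notation and gives
the entropy estimate. Section \ref{s-horseshoe} builds the horseshoe, and Section
\ref{s-random} the random sequence. They are combined in Section \ref{s-A} to prove
Theorem \ref{A}. Section \ref{s-B} proves Theorem \ref{B} and depends only on Section
\ref{s-prelim}.

\section{Preliminaries}\label{s-prelim}

\subsection{Families of times}
Intervals of times consist of integers, and $\Z^+=\{0,1,2,\dots\}$. Let
$\F_1,\F_2,\F_3,\F_4$ be the families of sets $S\subseteq\Z$ for which $S\cap\Z^+$
has positive $\underline B,\underline d,\overline d,\overline B$, respectively. Let
$\F_5$ consist of the sets with $S\cap\Z^+$ infinite, and let $\F_0$ be the empty
family. Then $\F_0\subseteq\dots\subseteq\F_5$, and the first six terms of
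\eqref{chain} are
$$\omega_j(x):=\{y: N(x,V)\in\F_j\text{ for every neighborhood $V$ of $y$}\},
\qquad 0\le j\le5.$$
Each $\F_j$ is closed under supersets. For $k\ge1$ and a finite nonempty
$I\subseteq\Z$, each density of $kS+I$ is between $1/k$ and $|I|/k$ times that of
$S$. Hence
\begin{equation}\label{scale}
S\in\F_j\iff kS+I\in\F_j .
\end{equation}
In particular $f(\omega_j(x))\subseteq\omega_j(x)$.

\subsection{Transitivity, expansiveness and shadowing}
The system is \emph{topologically transitive} if for all nonempty open $V,V'$ there
is $n\ge0$ with $f^n(V)\cap V'\ne\emptyset$. Let $\mathbb T=\Z$ in the Anosov setting
and $\mathbb T=\Z^+$ otherwise. \emph{(Positive) expansiveness} provides $c>0$ such
that $x=y$ whenever $d(f^ix,f^iy)\le c$ for all $i\in\mathbb T$. A finite or infinite
sequence $(x_i)$ is a \emph{$\delta$-chain} if $d(fx_i,x_{i+1})<\delta$ throughout.
The \emph{(two-sided) shadowing property} provides, for each $\varepsilon>0$, a number
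$\delta=\delta(\varepsilon)\in(0,\varepsilon)$ such that every $\delta$-chain
$(x_i)_{i\in\mathbb T}$ has a \emph{shadow}: a point $x$ with
$d(f^ix,x_i)\le\varepsilon$ for all $i\in\mathbb T$.

\subsection{Topological entropy}
Put $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$ and
$B_n(x,\varepsilon)=\{y:d_n(x,y)<\varepsilon\}$. A set is
\emph{$(n,\varepsilon)$-separated} if $d_n>\varepsilon$ on its pairs of distinct
points. If $\operatorname{sep}(n,\varepsilon)$ is the largest size of such a set, then
$$\htop(f)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}
\tfrac1n\log\operatorname{sep}(n,\varepsilon).$$
For $Z\subseteq X$, let $C(Z;h,\varepsilon)=\lim_{n\to\infty}\inf\sum_ie^{-hn_i}$,
where the infimum is over the finite or countable covers of $Z$ by balls
$B_{n_i}(x_i,\varepsilon)$ with $n_i\ge n$. The Bowen entropy \cite{Bo73} is
$$\htop(f,Z)=\lim_{\varepsilon\to0}\inf\{h\ge0:C(Z;h,\varepsilon)=0\}.$$
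It satisfies $\htop(f,Z)\le\htop(f,X)=\htop(f)$.

Let $\A$ be a finite alphabet and $\sigma$ the left shift on $\A^\Z$. Given $k\ge1$
and pairwise disjoint compact sets $D_a\subseteq X$, $a\in\A$, we say that $x$
\emph{follows} $s\in\A^\Z$ if $f^{ku}(x)\in D_{s_u}$ for all $u\ge0$.

\begin{Lem}\label{mass}
Let $M,\gamma>0$, and let $\Prob$ be a Borel probability measure on $\A^\Z$ with
$\Prob(s_0\cdots s_{N-1}=w)\le Me^{-\gamma N}$ for all $N$ and $w$. Suppose that every
$s$ in some set $E$ of positive measure is followed by a point of $Z$. Then
$\htop(f,Z)\ge\gamma/k$.
\end{Lem}

\begin{proof}
Let $2\varepsilon$ be less than the distances between the sets $D_a$. All sequences
followed by points of one ball $B_n(x,\varepsilon)$ agree at the positions
$0\le u<n/k$. So they lie in a cylinder of measure at most $Me^{-\gamma n/k}$. Every
cover of $Z$ by balls $B_{n_i}(x_i,\varepsilon)$ therefore has
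$\sum_ie^{-\gamma n_i/k}\ge\Prob(E)/M>0$.
\end{proof}

\section{A horseshoe in a given open set}\label{s-horseshoe}

In this section $(X,f)$ is as in Theorem \ref{A}. Expansiveness gives
\begin{equation}\label{rigid}
f^np=p,\quad f^np'=p',\quad d_n(p,p')\le c\quad\Longrightarrow\quad p=p'.
\end{equation}
In particular $f^n$ has finitely many fixed points.

Let $\varepsilon<c/2$ and $\delta=\delta(\varepsilon)$, so that shadows are unique.
Let $P$ be a set of fixed points of $f^n$ in a ball $B(z,\delta/2)$. Their orbit
segments of length $n$ can be concatenated in any order to form a $\delta$-chain. So
for each $s\in P^\Z$ there is a unique point $\phi(s)$ with
$$d(f^{un+v}\phi(s),f^vs_u)\le\varepsilon\qquad(u\in\mathbb T,\ 0\le v<n).$$
The map $\phi:P^\Z\to B(z,2\varepsilon)$ has closed graph in $P^\Z\times X$, so it is
continuous. By uniqueness and \eqref{rigid},
\begin{equation}\label{phi}
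\phi\sigma=f^n\phi,\qquad\text{and}\qquad
\phi(s)=\phi(t)\ \Longrightarrow\ s_u=t_u\text{ for all }u\ge0 .
\end{equation}

\begin{Lem}\label{periodic}
We have $\htop(f)>0$. If $0<h<\htop(f)$ and $B$ is a nonempty open set, then for
infinitely many $n$ the set $B$ contains more than $e^{nh}$ points of least period
$n$.
\end{Lem}

\begin{proof}
Take $z\in B$ and $\varepsilon<c/2$ with $B(z,2\varepsilon)\subseteq B$. Cover $X$ by
finitely many open sets of diameter less than $\delta/2$, and apply transitivity to
each pair of them. This gives $L$ such that any point is joined to any point by a
$\delta$-chain with between 1 and $L$ steps.

Given $y\in X$, go by such a chain from $z$ to $y$, follow the orbit of $y$ for $n$
steps, return to $z$ by such a chain, and repeat periodically. By uniqueness, the
shadow is a periodic point in $B$ of period at most $n+2L$. Together with the length
of the first chain, it determines $y$ up to $d_n$-distance $2\varepsilon$. So the
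numbers $a_i$ of points of least period $i$ in $B$ satisfy
$$a_1+\dots+a_{n+2L}\ge\operatorname{sep}(n,2\varepsilon)/L .$$
If $h>0$ and $a_n\le e^{nh}$ for all large $n$, the left side is $O(e^{nh})$. Letting
$\varepsilon\to0$ then gives $\htop(f)\le h$. This proves the second assertion.

We have also shown that periodic points are dense. As $X$ is infinite, it has a
nonisolated point $z$, and $B(z,\delta/2)$ contains two distinct periodic points. Let
$P$ consist of these, and let $n$ be a common period. Lemma \ref{mass}, with
$D_a=\phi\{s:s_0=a\}$ and fair coin tossing, gives $\htop(f)\ge(\log2)/n$.
\end{proof}

\begin{mainlemma}\label{horseshoe}
Let $U$ be nonempty and open, and let $0<h<\htop(f)$. There are integers $k\ge1$ and
$m\ge2$ with $\log m>kh$ such that every alphabet $\A$ with at most $2m+5$ letters
admits a continuous map $\pi:\A^\Z\to U$ satisfying $\pi\sigma=f^k\pi$ and
\begin{equation}\label{read}
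f^i\pi(s)=\pi(t),\quad 0\le i<k\quad\Longrightarrow\quad i=0\text{ and }s_0=t_0 .
\end{equation}
\end{mainlemma}

\begin{proof}
Take $z$ and $\varepsilon<c/2$ with $B(z,2\varepsilon)\subseteq U$. By Lemma
\ref{periodic}, applied with a slightly larger $h$, there is $n$ such that the set
$P$ of points of least period $n$ in $B(z,\delta/2)$ has more than $e^{nh}+n$
elements. Fix $p\in P$ and put $Q=P\setminus\orb(p,f)$, so that $|Q|>e^{nh}$. For
large $l$, the integers $k=(l+2)n$ and $m=\lfloor(|Q|^l-5)/2\rfloor$ satisfy
$\log m>kh$.

Identify the letters of $\A$ with distinct words $ppy_1\cdots y_l$, where $y_i\in Q$.
Writing out $s\in\A^\Z$, with $s_0$ starting at position 0, gives $\tilde s\in P^\Z$.
Put $\pi(s)=\phi(\tilde s)$. Only \eqref{read} needs checking.

Suppose that $f^i\pi(s)=\pi(t)$, and write $i+v=un$ with $0\le v<n$. Since
$\tilde t_0=\tilde t_1=p$, the point $f^v\pi(t)=f^{un}\pi(s)$ is within
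$d_n$-distance $\varepsilon$ of both $f^vp$ and $\tilde s_u$. By \eqref{rigid},
$\tilde s_u=f^vp$. This point is not in $Q$, so it is $p$, and hence $v=0$. Now
$i=un$ with $0\le u<l+2$, and \eqref{phi} gives $\tilde s_{u+e}=\tilde t_e$ for all
$e\ge0$. In particular $\tilde s_u\tilde s_{u+1}=pp$. This forces $u=0$, and then
$s_0=t_0$.
\end{proof}

\section{A random sequence with ranked letters}\label{s-random}

Fix $\alpha\in\mathfrak A$, $m\ge2$ and $0<\theta<1/4$. Let $r\in\{1,2,3\}$ be the
first index with $\alpha_r=0$. Take disjoint sets $A_0,A_1$ of $m$ letters each, and
put
$$A=A_0\cup A_1,\qquad \A=A\cup\{b_j: r<j\le6,\ \alpha_j=0\},$$
where the $b_j$ are new letters. Give \emph{rank} $r$ to the letters of $A$ and rank
$j$ to $b_j$. Thus there is a letter of rank $j$ exactly when $\alpha_j=0$. The rank
of a nonempty word is the largest rank of its letters.

A \emph{template} $\tau$ assigns to each $i\in\Z$ a nonempty set
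$\tau(i)\subseteq\A$ of \emph{allowed} letters. A word $w=w_0w_1\cdots$ \emph{fits}
$\tau$ at $p\in\Z$ if $w_i\in\tau(p+i)$ for $0\le i<|w|$. It is \emph{admissible} if
it fits somewhere. Let $\Prob$ be the law of the sequence $s\in\A^\Z$ whose letters
$s_i$ are independent and uniform in $\tau(i)$. Write $N(s,w)$ for the set of
positions at which an occurrence of $w$ in $s$ begins.

\begin{mainlemma}\label{random}
There is a template $\tau$ with the following properties.
\begin{enumerate}[(1)]
\item $\tau(0)=\A$, and every $\tau(i)$ meets $A$. For every $N$, at least
$(1-\theta)N$ positions $i\in[0,N)$ have $|\tau(i)|\ge m$.
\item For $r\le j\le5$, the set $R_j$ of positions that allow a letter of rank greater
than $j$ is not in $\F_j$.
\item Almost surely, $N(s,w)\in\F_j$ for every admissible word $w$ of rank $j\le5$.
\item Almost surely, $N(s,a)\notin\F_{r-1}$ for every letter $a$.
\end{enumerate}
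\end{mainlemma}

\subsection{Construction of the template}
We first build a skeleton, which will force words of rank 1 to occur periodically.
Put $q_0=1$ and $\beta_0\equiv A$. Given a $q_n$-periodic template $\beta_n$, let
$W_n$ be a concatenation of all the words of length $2q_n$ that fit $\beta_n$ at 0.
Then $W_n$ fits $\beta_n$ at every multiple of $q_n$. Choose a multiple $q_{n+1}$ of
$2q_n$ with $q_{n+1}\ge2^{n+2}|W_n|/\theta$, and put
$$J_n=\tfrac12q_{n+1}+[0,|W_n|)+q_{n+1}\Z .$$
Obtain $\beta_{n+1}$ from $\beta_n$ by writing $W_n$ on each interval of $J_n$, so
that each position there allows only the corresponding letter of $W_n$. The sets
$\beta_n(i)$ decrease with $n$, so $\beta(i)=\bigcap_n\beta_n(i)$ is a template. Its
set of \emph{free} positions is
$$F=\Z\setminus\bigcup_nJ_n=\{i:\beta(i)=A\}.$$
Note that $q_{n+1}/q_n\ge2^{n+5}$, and that at most $2N/q_{n+1}$ intervals of $J_n$
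meet $[0,N)$. Hence, for all $n$ and $N$,
\begin{equation}\label{sparse}
J_n\cap[-2q_n,2q_n)=\emptyset,\qquad
|[0,N)\setminus F|\le\sum_{l\ge0}\frac{2N|W_l|}{q_{l+1}}\le\theta N .
\end{equation}

Next define $\Z=T_2\supseteq T_3\supseteq T_4\supseteq T_5\supseteq T_6=\{0\}$ by
\begin{align*}
T_3&=\{0\}\cup\bigcup_{l\ge1}[q_l/2,\,2q_l),\\
T_4&=\{0\}\cup\bigcup_{l\ge1}[q_l-q_{l-1},\,q_l+2q_{l-1}),\\
T_5&=\{0\}\cup\{\text{finite sums of distinct terms of }q_1,q_2,\dots\}.
\end{align*}
The template is
$$\tau(i)=\tau_0(i)\cup\{b_j\in\A: i\in F\cap T_j\},$$
where
$$\tau_0(i)=\begin{cases}
\beta(i)&\text{if }r=1,\\
A_{l\bmod2}&\text{if $r=3$ and $i\in[2q_l,q_{l+1}/2)$ with $l\ge1$},\\
A&\text{otherwise.}
\end{cases}$$
The intervals in the second line are the gaps of $T_3$. So if $r=3$, then $\tau_0=A$
on $T_3$.

\subsection{Proof of Lemma \ref{random}}
Property (1) follows from \eqref{sparse}, since $|\tau(i)|\ge m$ on $F$.

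\smallskip
\emph{Property (2).} We have $R_j\subseteq F\cap T_{j+1}$, and:
\begin{itemize}
\item $F\notin\F_1$, since it has gaps of length at least $|W_n|$ for every $n$;
\item $T_3\notin\F_2$, since it has at most $2q_l$ elements below $q_{l+1}/2$;
\item $T_4\notin\F_3$, since $|T_4\cap[0,N)|\le5q_{l-1}$ when $q_l/2\le N<q_{l+1}/2$;
\item $T_5\notin\F_4$, since it meets at most $2^l$ residue classes modulo $q_l$;
\item $T_6\notin\F_5$, since it is finite.
\end{itemize}

\smallskip
\emph{Property (3).} There are countably many words, so fix one word $w$ of rank
$j\le5$ that fits $\tau$ at $p$. Choose $n$ such that $|w|\le q_n$ and
$[p,p+|w|)\subseteq I:=[-q_n,q_n)$.

If $j=1$, then $r=1$ and $w$ fits $\beta_n$. By periodicity it fits $\beta_n$ inside
$[0,2q_n)$, so it is a subword of $W_n$. The sequence $s$ reads $W_n$ on every
interval of $J_n$. Thus $N(s,w)$ contains a coset of $q_{n+1}\Z$, and lies in $\F_1$.

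Now let $j\ge2$. We first find many positions at which $w$ fits. Put
$$J=\bigcup_{l\ge n}J_l,\qquad G=\{u\in q_n\Z^+:(u+I)\cap J=\emptyset\}.$$
By \eqref{sparse}, $0\in G$. Moreover,
\begin{equation}\label{G}
|G\cap[0,N)|\ge\frac N{2q_n}\quad(N\in q_n\Z^+),\qquad
q_l+(G\cap[0,q_l))\subseteq G\quad(l>n).
\end{equation}
For the first claim, note that $J$ is a union of cells $[eq_n,(e+1)q_n)$. At most
$\theta N/q_n$ of them lie in $[0,N)$, each excludes at most two values of $u$, and
$2\theta<1/2$. For the second claim, $J_e$ is $q_l$-periodic if $e<l$, and misses
$[0,2q_l)$ if $e\ge l$.

For $l>n$, define a finite set $H_l\subseteq G$ according to the rank of $w$:
$$\begin{array}{c|l|l}
j&H_l&\text{property of each }u\in H_l\\ \hline
2&G\cap[0,2^lq_n)&u+I\subseteq T_2\\
3&q_l+(G\cap[0,q_l))&u+I\subseteq T_3\\
4&q_l+(G\cap[0,q_{l-1}))&u+I\subseteq T_4\\
5&\{q_{n+1},\dots,q_{n+2^l}\}&u+I\subseteq T_4\text{ and }u+(I\cap T_5)\subseteq T_5
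\end{array}$$
Let $u\in H_l$ and $i\in I$. Since $u$ and $0$ are in $G$, we have
$\beta(u+i)=\beta_n(u+i)=\beta_n(i)=\beta(i)$. In particular $u+i$ is free if $i$ is.
By the last column, every $b_e$ with $e\le j$ that is allowed at $i$ is therefore
allowed at $u+i$. Also $\tau_0(i)\subseteq\tau_0(u+i)$: there is equality if $r\le2$,
while if $r=3$ then $j\ge3$ and $u+i\in T_3$. So $w$ fits $\tau$ at $p+u$ for every
$u\in H_l$.

The events $\{p+u\in N(s,w)\}$, $u\in H_l$, involve disjoint sets of coordinates. So
they are independent, and each has probability at least $\eta=|\A|^{-|w|}$. By
Chebyshev's inequality, fewer than $\eta|H_l|/2$ of them occur with probability at
most $4/(\eta^2|H_l|)$. This is summable in $l$, by \eqref{G}. By the Borel--Cantelli
lemma, almost surely
$$|N(s,w)\cap(p+H_l)|\ge\eta|H_l|/2\qquad\text{for all large }l.$$
For $j=2,3,4$, this and \eqref{G} show that $N(s,w)-p$ fills a proportion at least
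$\eta/(8q_n)$ of the interval
$$[0,2^lq_n),\qquad[0,2q_l),\qquad[q_l,q_l+q_{l-1}),$$
respectively, for all large $l$. So it has positive lower density, upper density, or
upper Banach density, respectively. For $j=5$ it has infinitely many positive
elements. In each case $N(s,w)\in\F_j$.

\smallskip
\emph{Property (4).} For $r=1$ there is nothing to prove. For $r=2$, take
$a'\in A\setminus\{a\}$. All words $a'\cdots a'$ are admissible, so by (3) the set
$N(s,a)\cap\Z^+$ has arbitrarily long gaps. For $r=3$, the letter $a$ is forbidden on
$[2q_l,q_{l+1}/2)$ for infinitely many $l$, so $N(s,a)$ has lower density zero. \qed

\section{Topological entropy of the 56 cases: proof of Theorem \ref{A}}\label{s-A}

By Lemma \ref{periodic}, $\htop(f)>0$. Fix $\alpha$, $U$, $0<h<\htop(f)$ and
$0<\theta<1/4$. Take $k,m$ from Lemma \ref{horseshoe}, then $r,\A,\tau,\Prob$ from
Section \ref{s-random}, and then $\pi:\A^\Z\to U$ from Lemma \ref{horseshoe}. For
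$0\le j\le5$, let $\Omega_j$ be the compact set of sequences all of whose subwords are
admissible and of rank at most $j$. Put
$$X_j=\bigcup_{0\le i<k}f^i\pi(\Omega_j).$$
Almost every $s$ has $s_i\in\tau(i)$ for all $i$ and satisfies (3) and (4) of Lemma
\ref{random}. Fix such an $s$ and let $x=\pi(s)\in U$. We claim that
\begin{equation}\label{identify}
\omega_j(x)=X_j\qquad(0\le j\le5).
\end{equation}

\emph{Step 1: $X_j\subseteq\omega_j(x)$.} Let $V$ be a neighborhood of $f^i\pi(t)$,
where $t\in\Omega_j$. For large $L$, the map $f^i\pi$ sends into $V$ every sequence
with central word $w=t_{-L}\cdots t_L$. So $N(x,V)$ contains the nonnegative elements
of $k(N(s,w)+L)+i$. It lies in $\F_j$ by (3) and \eqref{scale}.

\smallskip
\emph{Step 2: $\omega_j(x)\subseteq X_j$ for $j\ge r$.} A point outside $X_j$ has a
closed neighborhood $V$ disjoint from $X_j$. The compact set
$K=\bigcup_{0\le i<k}(f^i\pi)^{-1}(V)$ misses $\Omega_j$. By compactness there is $L$
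such that, for every $t\in K$, the word $t_{-L}\cdots t_L$ is inadmissible or has rank
greater than $j$. All subwords of $s$ are admissible, so $\sigma^us\in K$ implies
$u\in R_j+[-L,L]$. Hence $N(x,V)\subseteq kR_j+[-kL,kL+k)$, which is not in $\F_j$ by
(2) and \eqref{scale}.

\smallskip
\emph{Step 3: $\omega_j(x)=\emptyset$ for $j<r$.} The set $\omega_j(x)$ is forward
invariant and lies in $\bigcup_{0\le i<k}f^i\pi(\A^\Z)$. If it is nonempty, it
therefore contains a point $\pi(t)$. By \eqref{read}, the complement $V$ of the
compact set
$$\{f^i\pi(t'):\ 0\le i<k,\ t'\in\A^\Z,\ (i,t'_0)\ne(0,t_0)\}$$
is a neighborhood of $\pi(t)$. But $N(x,V)\subseteq kN(s,t_0)$, which is not in $\F_j$
by (4) and \eqref{scale}. This contradiction completes the proof of \eqref{identify}.

\smallskip
\emph{Step 4: the case of $x$.} Let $1\le j\le5$. If $\alpha_j=1$, no letter has rank
$j$, so $X_{j-1}=X_j$. If $\alpha_j=0$, use (1) to choose a sequence $t$ with $t_0$ of
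rank $j$ and $t_i\in\tau(i)\cap A$ for $i\ne0$. Then $\pi(t)\in X_j$, and
$\pi(t)\notin X_{j-1}$ by \eqref{read}. So the first five inclusions in \eqref{chain}
are as $\alpha$ prescribes.

The sixth inclusion is an equality exactly when $x\in\omega_f(x)=X_5$. If
$\alpha_6=1$, this holds because $s\in\Omega_5$. If $\alpha_6=0$, then by \eqref{read}
it fails whenever $s_0=b_6$, an event of probability $1/|\A|$. Either way,
$\pi(s)\in\mathscr C(\alpha)\cap U$ for all $s$ in a set of positive probability.

\smallskip
\emph{Step 5: entropy.} The compact sets $D_a=\pi\{t:t_0=a\}$ are disjoint by
\eqref{read}, and $\pi(s)$ follows $s$. By (1),
$\Prob(s_0\cdots s_{N-1}=w)\le m^{-(1-\theta)N}$. Lemma \ref{mass} gives
$$\htop(f,\mathscr C(\alpha)\cap U)\ge(1-\theta)\frac{\log m}k>(1-\theta)h .$$
Let $\theta\to0$ and $h\to\htop(f)$. \qed

\section{Nonrecurrent points: proof of Theorem \ref{B}}\label{s-B}

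We need only the following instance of the \emph{almost specification property}. For
each $\varepsilon>0$ there are integers $g(n)=o(n)$ such that, for all large $n$ and
any finite list $y_0,\dots,y_l\in X$, some $x$ has $f^{un}(x)\in D(y_u)$ for
$0\le u\le l$. Here $D(y)$ is the compact set of points $x'$ with
$d(f^ix',f^iy)\le\varepsilon$ for all but at most $g(n)$ times $i\in[0,n)$.

We also use two classical facts. First, $f$ and $f^k$ have the same recurrent points
\cite{ES}. Second, the restriction of $f$ to the closure of its recurrent points has
entropy $\htop(f)$, by Poincar\'e recurrence and the variational principle \cite{Wa}.

We may assume that $\htop(f)>0$. Let $0<h<h'<\htop(f)$. Separation is an open
condition, so there is $\varepsilon>0$ such that, for infinitely many $n$, some
$(n,4\varepsilon)$-separated set $S_n$ of recurrent points has $|S_n|\ge e^{nh'}$.

\smallskip
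\emph{Claim. There are $k\ge1$ and disjoint compact sets $D_0,\dots,D_m$, with
$\log m>kh$, such that every sequence in $\{0,\dots,m\}^\Z$ is followed by some
point.}

\smallskip
Assume shadowing. Cover $X$ by $K$ open sets of diameter less than
$\delta(\varepsilon)$. For each ordered pair $(V',V)$ of them for which it is possible,
fix $z\in V'$ and $l\ge1$ with $f^lz\in V$. For some $V,V'$, at least $|S_n|/K^2$
points $y\in S_n$ have $y\in V$ and $f^ny\in V'$. These points are recurrent, so $z$
and $l$ have been fixed for this pair. The blocks
$$y,\dots,f^{n-1}y,\ z,\dots,f^{l-1}z$$
have length $k=n+l=n+O(1)$, and all their concatenations are $\delta$-chains. For
large $n$, the disjoint sets $\{x:d_n(x,y)\le\varepsilon\}$ are therefore as required.

Assume almost specification, and put $k=n$. Partition $X$ into $K$ sets of diameter at
most $4\varepsilon$, and fix $y\in S_n$. If $y'\in S_n$ and $D(y')$ meets $D(y)$, then
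$d(f^iy,f^iy')\le2\varepsilon$ for all $i\in[0,n)$ outside some set of $2g(n)$ times.
By separation, $y'$ is determined by this set and by the partition elements that it
visits at these times. So $D(y)$ meets at most $\binom n{2g(n)}K^{2g(n)}=e^{o(n)}$ of
the sets $D(y')$. A greedy choice gives at least $e^{nh'-o(n)}$ disjoint ones. For
large $n$ they are as required, by almost specification and compactness. This proves
the claim.

Now put $s_0=0$, and choose all other $s_u$ independently and uniformly from
$\{1,\dots,m\}$. A point that follows $s$ lies in $D_0$, and its later $f^k$-iterates
lie in $D_1\cup\dots\cup D_m$. So it is not recurrent for $f^k$, and hence not for $f$.
Lemma \ref{mass}, with $M=m$ and $\gamma=\log m$, gives
$\htop(f,NRec(f))\ge(\log m)/k>h$. Let $h\to\htop(f)$. \qed

\end{document}
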